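\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SSYT}{SSYT}
\DeclareMathOperator{\OOT}{OOT}
\DeclareMathOperator{\rpp}{rpp}
\DeclareMathOperator{\wt}{wt}
\newcommand{\lm}{{\lambda/\mu}}
\newcommand{\PP}{\mathbb{P}}

\title{Short proofs for the Okounkov--Olshanski formula:\\ nonzero terms and reverse plane partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Okounkov--Olshanski formula expresses the number of standard tableaux of a skew shape as a nonnegative sum of products. Morales and Zhu counted its nonzero terms by determinants and found two $q$-analogues of it for reverse plane partitions. We give short, self-contained proofs of these theorems. The determinants follow from Pascal's rule. Both $q$-analogues compute the probability of a single event in a model of independent open and closed sites, and a telescoping sum shows that this probability obeys the recurrence for reverse plane partitions. The Okounkov--Olshanski formula and the hook length formula are consequences of the argument. We also rederive the Genocchi determinant for thick zigzags.
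\end{abstract}

\section{Introduction}

The number $f^\lambda$ of standard Young tableaux of shape $\lambda$ was found by Frame, Robinson, and Thrall \cite{FRT} in 1954. It equals $|\lambda|!/\prod_{u\in[\lambda]}h(u)$, where $h(u)$ is the hook length of the cell $u$. In 1971, Stanley \cite{S71} showed that the same hook lengths give the generating function of reverse plane partitions:
\begin{equation}\label{eq:hook}
\rpp_\lambda(q)=\prod_{u\in[\lambda]}\frac1{1-q^{h(u)}}.
\end{equation}
For skew shapes the product is replaced by a sum of products. Let $\lambda$ have $d$ nonzero parts. For a cell $u=(i,j)$ and $1\le k\le d$, define the \emph{weight}
\[
w(u,k)=\lambda_{d+1-k}+i-j.
\]

\begin{theorem}[Okounkov--Olshanski \cite{OO}]\label{thm:oof}
For a skew shape $\lm$,
\begin{equation}\label{eq:oof}\tag{OOF}
f^{\lm}=\frac{|\lm|!}{\prod_{u\in[\lambda]}h(u)}\sum_{T\in\SSYT(\mu,d)}\ \prod_{u\in[\mu]}w(u,T(u)).
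\end{equation}
\end{theorem}

Morales and Zhu \cite{MZ} made a systematic study of this formula. We give simpler proofs of their main enumerative results, Theorems~\ref{thm:terms} and~\ref{thm:rpp} below, for all skew shapes, and of their application to thick zigzags. These proofs use no result of \cite{MZ} and no theory of symmetric functions.

\subsection{Counting the nonzero terms}

Let $\OOT(\lm)$ be the number of nonzero terms of \eqref{eq:oof}. Throughout, $\binom ab=0$ unless $0\le b\le a$.

\begin{theorem}[{Morales--Zhu \cite[Thm.~1.2]{MZ}}]\label{thm:terms}
For a skew shape $\lm$,
\[
\OOT(\lm)=\det\left[\binom{\lambda_i-\mu_j+j-1}{i-1}\right]_{i,j=1}^{d}
=\det\left[\binom{\lambda'_i}{\mu'_j+i-j}\right]_{i,j=1}^{\mu_1}.
\]
\end{theorem}

The two proofs in \cite{MZ} begin with a chain of bijections through lozenge tilings to flagged skew tableaux. They then apply either the Wachs and Gessel--Viennot determinant or a Hamel--Goulden identity. We check instead that all three quantities behave in the same way when the first row of $\lambda$ is deleted.

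\subsection{Thick zigzags}

Let $\delta_n=(n-1,n-2,\ldots,1)$, and let $\hat G_{2r}=G_{2r}/(2r)!$, where $G_{2r}$ is a Genocchi number.

\begin{theorem}[{Morales--Zhu \cite[Thm.~1.3]{MZ}}]\label{thm:zigzag}
For $k\ge1$ and $n\ge0$,
\[
\OOT(\delta_{n+2k}/\delta_n)=\prod_{i=1}^k\frac{(2(n+i+k-1))!}{(2i-1)!}\,\det\left[\hat G_{2(n+i+j-1)}\right]_{i,j=1}^k.
\]
\end{theorem}

The original proof combines a Lascoux--Pragacz identity, the enumeration of alternating pistols, and an identity of Cigler \cite{C}. Ours is one change of basis in the first determinant of Theorem~\ref{thm:terms}.

\subsection{Two $q$-analogues for reverse plane partitions}

Chen and Stanley \cite{CS} found a $q$-analogue of \eqref{eq:oof} for semistandard tableaux. The versions for reverse plane partitions need two statistics. For $T\in\SSYT(\mu,d)$ and $u\in[\mu]$, let $m_T(u)$ and $M_T(u)\le\infty$ be the least and greatest values that the entry in $u$ can take if the other entries are fixed and the tableau stays semistandard. Set
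\[
p(T)=\sum_{u\in[\mu]}\ \sum_{m_T(u)\le k<T(u)}w(u,k),\qquad
p^*(T)=\sum_{u\in[\mu]}\ \sum_{T(u)<k\le\min(d,M_T(u))}w(u,k),
\]
and $\wt(T)=\prod_{u\in[\mu]}\bigl(1-q^{w(u,T(u))}\bigr)$.

\begin{theorem}[{Morales--Zhu \cite[Thms.~1.8, 1.9]{MZ}}]\label{thm:rpp}
For a skew shape $\lm$,
\[
\frac{\rpp_{\lm}(q)}{\rpp_\lambda(q)}=\sum_{T\in\SSYT(\mu,d)}q^{p(T)}\wt(T)=\sum_{T\in\SSYT(\mu,d)}q^{p^*(T)}\wt(T).
\]
\end{theorem}

In \cite{MZ} the ratio is identified with a value of a factorial Grothendieck polynomial. This is done either by equivariant $K$-theory, or by combining the bialternant formula of Ikeda and Naruse, a determinant of Krattenthaler, and \eqref{eq:hook}. The symmetry of the polynomial and its expansion in set-valued tableaux then give the theorem.

Our proof needs none of these inputs. We declare each pair $(u,k)$ open or closed at random, and show that both sums are the probability that some tableau of shape $\mu$ uses only open pairs. The only computation is Lemma~\ref{lem:telescope}. Formula \eqref{eq:hook} and Theorem~\ref{thm:oof} come out as corollaries.

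\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:basic} describes the nonzero terms. Theorems~\ref{thm:terms}, \ref{thm:zigzag}, and~\ref{thm:rpp} are proved in Sections~\ref{sec:det}, \ref{sec:zigzag}, and~\ref{sec:rpp}, respectively. Section~\ref{sec:rpp} is independent of the two sections before it. Section~\ref{sec:final} discusses related work.

\section{Preliminaries}\label{sec:prelim}

\subsection{Partitions and tableaux}
We write $[\lambda]$ for the Young diagram of $\lambda$ and $\lambda'$ for its conjugate, and we pad partitions with zeros when needed. A \emph{cell} is any pair $(i,j)$ of positive integers. The hook length of $(i,j)\in[\lambda]$ is $h(i,j)=\lambda_i+\lambda'_j-i-j+1$.

The set $\SSYT(\nu,d)$ consists of the fillings of $[\nu]$ by $1,\ldots,d$ that increase weakly along rows and strictly down columns. We call these simply \emph{tableaux}. The cells holding a given value form a \emph{horizontal strip}, that is, a skew shape $\beta/\alpha$ with at most one cell in each column. Equivalently, $\beta_1\ge\alpha_1\ge\beta_2\ge\alpha_2\ge\cdots$.

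A \emph{reverse plane partition} of shape $\lm$ is a filling $\pi$ of $[\lm]$ by nonnegative integers that increases weakly along rows and columns. We put $\rpp_{\lm}(q)=\sum_\pi q^{|\pi|}$, where $|\pi|$ is the sum of the entries. This series converges for $0<q<1$.

\subsection{Genocchi numbers}
The unsigned Genocchi numbers are defined by $x\tan(x/2)=\sum_{r\ge1}G_{2r}x^{2r}/(2r)!$. Thus
\begin{equation}\label{eq:tanh}
\tanh(x/2)=\sum_{r\ge1}(-1)^{r-1}\hat G_{2r}\,x^{2r-1}.
\end{equation}

\section{Basic properties of the weights}\label{sec:basic}

Call $T\in\SSYT(\nu,d)$ \emph{positive} if $w(u,T(u))>0$ for all $u\in[\nu]$. Here $\nu$ may be any partition. From the definition, $w(u,k)$ is weakly increasing in $k$, and
\begin{equation}\label{eq:step}
w((i,1),k)>0,\qquad w((i,j+1),k')\ge w((i,j),k)-1\quad\text{for }k'\ge k.
\end{equation}
Part (i) of the next lemma is the observation in \cite[\S3.2]{MZ}.

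\begin{lemma}\label{lem:basic}
Let $T\in\SSYT(\nu,d)$.
\begin{enumerate}
\item[(i)] If $T$ is not positive, then $w(u,T(u))=0$ for some $u\in[\nu]$.
\item[(ii)] If $T$ is positive, then $T(1,j)\ge d+1-\lambda'_j$ for all $j\le\nu_1$, and $\nu\subseteq\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:step}, the weights along a row of $T$ start positive and drop by at most one at each step. This gives (i). For (ii), positivity at $(1,j)$ says that $\lambda_{d+1-T(1,j)}\ge j$, that is, $d+1-T(1,j)\le\lambda'_j$. So only $\lambda'_j$ values are available for column $j$, and $\nu'_j\le\lambda'_j$.
\end{proof}

Hence $\OOT(\lm)$ counts the positive tableaux of shape $\mu$, and only positive tableaux contribute to the sums in Theorem~\ref{thm:rpp}.

\section{Determinants for the number of nonzero terms}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:terms}]
For any partitions $\lambda\neq\varnothing$ and $\mu$, let $N(\lambda,\mu)$ be the number of positive tableaux of shape $\mu$, and put $\bar\lambda=(\lambda_2,\ldots,\lambda_d)$. Then
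\begin{equation}\label{eq:branch}
N(\lambda,\mu)=
\begin{cases}
0&\text{if }\mu_1>\lambda_1,\\
\sum_\nu N(\bar\lambda,\nu)&\text{if }\mu_1\le\lambda_1,
\end{cases}
\end{equation}
where the sum is over all $\nu$ such that $\mu/\nu$ is a horizontal strip. Here $N(\varnothing,\nu)$ is $1$ for $\nu=\varnothing$ and $0$ otherwise. The first case is Lemma~\ref{lem:basic}(ii). For the second, delete the entries equal to $d$. Their weights $\lambda_1+i-j$ are automatically positive, and the other entries have the same weights for $\bar\lambda$ as for $\lambda$.

We show by induction on $d$ that the first determinant equals $N(\lambda,\mu)$ whenever $\mu$ has at most $d$ parts, and that the second equals $N(\lambda,\mu)$ for every $\mu$. Both claims are immediate for $d=0$, so let $d\ge1$.

\smallskip
\emph{First determinant.} If $\mu_1>\lambda_1$, the first column vanishes. Otherwise the first row consists of ones. Subtract column $j$ from column $j+1$ for $j=d-1,\ldots,1$, and expand along the first row. This leaves a determinant of order $d-1$ whose $(i,j)$ entry is, by Pascal's rule,
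\[
\binom{\bar\lambda_i-\mu_{j+1}+j}{i}-\binom{\bar\lambda_i-\mu_j+j-1}{i}
=\sum_{\nu_j=\mu_{j+1}}^{\mu_j}\binom{\bar\lambda_i-\nu_j+j-1}{i-1}.
\]
Expanding by linearity in the columns and using induction gives $\sum_\nu N(\bar\lambda,\nu)$, over the horizontal strips $\mu/\nu$ with $\nu_d=0$. The terms of \eqref{eq:branch} with $\nu_d>0$ are zero, so this sum is $N(\lambda,\mu)$.

\smallskip
\emph{Second determinant.} Its value does not change if the order $\mu_1$ is increased, because each added column has zeros above the diagonal and $1$ on it. If $\mu_1>\lambda_1$, the last row vanishes. Otherwise $\bar\lambda'_i=\lambda'_i-1$ for all $i\le\mu_1$, and
\[
\binom{\lambda'_i}{\mu'_j+i-j}=\sum_{\gamma_j\in\{\mu'_j,\,\mu'_j-1\}}\binom{\bar\lambda'_i}{\gamma_j+i-j}.
\]
Expand by linearity in the columns. If $\gamma_j<\gamma_{j+1}$ for some $j$, then $\gamma_{j+1}=\gamma_j+1$, and columns $j$ and $j+1$ coincide. The remaining sequences $\gamma$ are exactly the conjugates of the partitions $\nu$ in \eqref{eq:branch}. By induction the total is $N(\lambda,\mu)$.
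\end{proof}

\section{Nonzero terms for thick zigzags}\label{sec:zigzag}

In this section $\lambda=\delta_{n+2k}$ and $\mu=\delta_n$, so that $d=n+2k-1$ and $\lambda_i=d+1-i$. Put $r_j=d+j-\mu_j$. The numbers $r_1<\cdots<r_d$ consist of the odd numbers from $2k+1$ to $2d-1$ and the $k$ even numbers $2(n+k+i-1)$ with $1\le i\le k$.

\begin{lemma}\label{lem:basis}
Let $P_1,P_2,\ldots$ be polynomials in $t$ such that $P_{2s-1}$ is monic of degree $s-1$ and $P_{2m}=\sum_{s=1}^m(-1)^{m-s}\,b(m,s)\,P_{2s-1}$ for some scalars $b(m,s)$. Then
\[
\det\bigl[\,[t^{i-1}]P_{r_j}\bigr]_{i,j=1}^d=\det\bigl[\,b(n+k+i-1,\,k+1-j)\bigr]_{i,j=1}^k.
\]
\end{lemma}

\begin{proof}
The basis $P_1,P_3,\ldots,P_{2d-1}$ is unitriangular with respect to $1,t,\ldots,t^{d-1}$, so we may compute the left side in this basis. Move the $k$ columns with even $r_j$ to the front. The $i$th of them passes $n+i-1$ columns with odd $r_j$. The odd columns are now the last $d-k$ unit vectors, so only the top left $k\times k$ block matters. Reverse its rows by writing $s=k+1-j$. These two permutations have total sign $(-1)^{\sum_i(n+i-1)+\sum_j(j-1)}$. This cancels the signs $(-1)^{m-s}=(-1)^{(n+i-1)+(j-1)}$ of the entries, where $m=n+k+i-1$.
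\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zigzag}]
The Fibonacci polynomials $F_m=\sum_{i\ge1}\binom{m-i}{i-1}t^{i-1}$ satisfy $F_0=0$, $F_1=1$, and $F_m=F_{m-1}+tF_{m-2}$, and $F_{2s-1}$ is monic of degree $s-1$. By Theorem~\ref{thm:terms}, $\OOT(\lm)=\det\bigl[[t^{i-1}]F_{r_j}\bigr]$. If $z^2=t+\frac14$, the recurrence has characteristic roots $\frac12\pm z$, so
\[
\sum_{m\ge0}F_m\frac{x^m}{m!}=e^{x/2}\,\frac{\sinh(zx)}{z}.
\]
The even part of this series in $x$ is $\tanh(x/2)$ times its odd part. Comparing coefficients using \eqref{eq:tanh} gives the identity of Cigler \cite{C},
\[
F_{2m}=\sum_{s=1}^m(-1)^{m-s}\,\frac{(2m)!}{(2s-1)!}\,\hat G_{2(m-s+1)}\,F_{2s-1}.
\]
Apply Lemma~\ref{lem:basis} and take the factorials out of the rows and columns.
\end{proof}

\section{The $q$-analogues by percolation}\label{sec:rpp}

\subsection{Lowering and raising an entry}

A \emph{site} is a pair $(u,k)$ with $u$ a cell and $1\le k\le d$. For $T\in\SSYT(\nu,d)$, set $T(u)=\infty$ for cells $u\notin[\nu]$, and $T(i,0)=T(0,j)=0$. We compare tableaux of arbitrary shapes entry by entry. Thus $T\le U$ implies that the shape of $T$ contains the shape of $U$.

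\begin{definition}
Let $L(T)$ and $R(T)$ be the sets of sites $((i,j),k)$ satisfying
\begin{align*}
L(T):&\qquad k<T(i,j),\qquad k\ge T(i,j-1),\qquad k>T(i-1,j);\\
R(T):&\qquad k>T(i,j),\qquad k\le T(i,j+1),\qquad k<T(i+1,j).
\end{align*}
Let $L_0(T)$ be the set of $(u,k)\in L(T)$ with $u\in[\nu]$.
\end{definition}

Writing $k$ in the cell $u$ produces a smaller tableau if $(u,k)\in L(T)$, and a larger one if $(u,k)\in R(T)$. The shape changes only for sites in $L(T)\setminus L_0(T)$, where it gains a cell. If $w(S)$ denotes the total weight of a set $S$ of sites, then
\[
p(T)=w(L_0(T)),\qquad p^*(T)=w(R(T)).
\]

\begin{lemma}\label{lem:telescope}
For every $T\in\SSYT(\nu,d)$ we have $w(L(T))=w(R(T))+|\lambda|-|\nu|$.
\end{lemma}

\begin{proof}
Fix $k$ and put $a=\lambda_{d+1-k}$. Let $\alpha$ and $\beta$ be the shapes formed by the entries $<k$ and $\le k$, respectively, so that $\alpha_i\ge\beta_{i+1}$ for all $i$. The sites with second coordinate $k$ are as follows.
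\begin{itemize}
\item The set $L(T)$ has one in the cell $(1,\beta_1+1)$, of weight $a-\beta_1$.
\item For each $i$ with $\alpha_i>\beta_{i+1}$, the set $L(T)$ has one in the cell $(i+1,\beta_{i+1}+1)$, of weight $a+i-\beta_{i+1}$, and $R(T)$ has one in the cell $(i,\alpha_i)$, of weight $a+i-\alpha_i$.
\end{itemize}
Together they contribute $a-\beta_1+\sum_{i\ge1}(\alpha_i-\beta_{i+1})=\lambda_{d+1-k}+|\alpha|-|\beta|$ to $w(L(T))-w(R(T))$. The sum over $k$ telescopes to $|\lambda|-|\nu|$.
\end{proof}

\begin{example}
Let $\lambda=2221$ and $\nu=11$, and let $T$ be the column with entries $2,4$. Then $L_0(T)$ consists of $((1,1),1)$ and $((2,1),3)$, with weights $1$ and $3$. The other sites of $L(T)$ are $((1,2),k)$ for $k=2,3,4$, each of weight $1$. The only site of $R(T)$ is $((1,1),3)$, of weight $2$. So $p(T)=4$ and $p^*(T)=2$, and the lemma reads $7=2+7-2$.
\end{example}

\subsection{Open tableaux}

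Fix $0<q<1$. Independently for each site $(u,k)$, declare it \emph{closed} with probability $q^{\max(w(u,k),0)}$ and \emph{open} otherwise. In particular, sites of weight $\le0$ are always closed. A tableau $T$ is \emph{open} if $(u,T(u))$ is open for every cell $u$ of its shape. Open tableaux are positive, so their shapes lie inside $\lambda$ by Lemma~\ref{lem:basic}(ii). There are therefore finitely many of them, and the empty tableau is always one.

\begin{lemma}\label{lem:extreme}
There is a smallest open tableau. If some open tableau has shape $\nu$, then there are a smallest and a largest open tableau of shape $\nu$. An open tableau $T$ is
\begin{enumerate}
\item[(i)] the smallest open tableau if and only if all sites of $L(T)$ are closed;
\item[(ii)] the smallest open tableau of its shape if and only if all sites of $L_0(T)$ are closed;
\item[(iii)] the largest open tableau of its shape if and only if all sites of $R(T)$ are closed.
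\end{enumerate}
\end{lemma}

\begin{proof}
An open site in $L(T)$ or $R(T)$ turns $T$ into a smaller or larger open tableau. So the stated sites are closed whenever $T$ is a minimal element, or in (iii) a maximal element, of the family in question. A finite nonempty family has such elements. Hence it only remains to prove the ``if'' directions.

Let $U$ be open with $T\not\le U$. Choose $u=(i,j)$ with $k=U(u)<T(u)$ and $i+j$ minimal. Then
\[
T(i,j-1)\le U(i,j-1)\le k,\qquad T(i-1,j)\le U(i-1,j)<k,
\]
so $(u,k)$ is an open site of $L(T)$. It lies in $L_0(T)$ if $U$ and $T$ have the same shape. This proves (i) and (ii).

For (iii), let $U\not\le T$ be open and of the same shape as $T$. Choose $u=(i,j)$ with $k=U(u)>T(u)$ and $i+j$ maximal. Then $k\le U(i,j+1)\le T(i,j+1)$ and $k<U(i+1,j)\le T(i+1,j)$, so $(u,k)$ is an open site of $R(T)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:rpp}}

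For $\mu\subseteq\lambda$, let $A(\mu)$ be the probability that an open tableau of shape $\mu$ exists. Let $Z\subseteq\lambda$ be the shape of the smallest open tableau. This shape contains the shape of every open tableau, and restrictions of open tableaux are open. Hence
\begin{equation}\label{eq:AZ}
A(\mu)=\PP(\mu\subseteq Z).
\end{equation}

Let $T$ be positive. The sites of $R(T)$ have positive weight, since $w(u,k)$ increases weakly in $k$. The sites $(u,k)$ of $L(T)$ have nonnegative weight by \eqref{eq:step}, since either $u$ is in the first column or its left neighbor holds an entry $\le k$. Neither set contains a site $(u,T(u))$. By independence, for $S$ equal to $L(T)$, $L_0(T)$, or $R(T)$,
\[
\PP(T\text{ is open and all sites of }S\text{ are closed})=q^{w(S)}\wt(T).
\]
If $T$ is not positive, then it is never open, and $\wt(T)=0$ by Lemma~\ref{lem:basic}(i), so the formula still holds.

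Now sum over $T$. Parts (ii) and (iii) of Lemma~\ref{lem:extreme} give
\begin{equation}\label{eq:A}
A(\mu)=\sum_{T\in\SSYT(\mu,d)}q^{p(T)}\wt(T)=\sum_{T\in\SSYT(\mu,d)}q^{p^*(T)}\wt(T).
\end{equation}
Part (i), Lemma~\ref{lem:telescope}, and the second sum in \eqref{eq:A} give
\begin{equation}\label{eq:Z}
\PP(Z=\nu)=\sum_{T\in\SSYT(\nu,d)}q^{w(L(T))}\wt(T)=q^{|\lambda/\nu|}A(\nu).
\end{equation}
By \eqref{eq:AZ} and \eqref{eq:Z},
\begin{equation}\label{eq:recA}
A(\mu)=\sum_{\mu\subseteq\nu\subseteq\lambda}q^{|\lambda/\nu|}A(\nu).
\end{equation}

The zeros of a reverse plane partition of shape $\lm$ fill a shape $\nu/\mu$. Deleting them and subtracting $1$ from the other entries leaves an arbitrary reverse plane partition of shape $\lambda/\nu$. Therefore
\begin{equation}\label{eq:recR}
\rpp_{\lm}(q)=\sum_{\mu\subseteq\nu\subseteq\lambda}q^{|\lambda/\nu|}\rpp_{\lambda/\nu}(q).
\end{equation}
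For $\mu\ne\lambda$, the term $\nu=\mu$ in these two recurrences has coefficient $q^{|\lm|}\ne1$. So a solution is determined by its value at $\lambda$, and $A(\mu)=A(\lambda)\rpp_{\lm}(q)$. Since $A(\varnothing)=1$, we get $A(\lambda)=1/\rpp_\lambda(q)$. With \eqref{eq:A}, this proves the theorem for $0<q<1$, and hence as an identity of power series. \qed

\subsection{The hook product and the limit $q\to1$}

\begin{corollary}
Formula \eqref{eq:hook} and Theorem~\ref{thm:oof} hold.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:basic}(ii), the only possible positive tableau of shape $\lambda$ is $T(i,j)=d-\lambda'_j+i$. This filling is semistandard, and its weight at $(i,j)$ is $h(\lambda'_j+1-i,\,j)$. Thus $1/\rpp_\lambda(q)=A(\lambda)=\prod_{u\in[\lambda]}(1-q^{h(u)})$, which is \eqref{eq:hook}.

Next, $(1-q)^n\rpp_{\lm}(q)\to f^{\lm}/n!$ as $q\to1$, where $n=|\lm|$. This is clear for $n=0$. For $n\ge1$, move the term $\nu=\mu$ of \eqref{eq:recR} to the left and multiply by $(1-q)^{n-1}$. By induction, the right side tends to $\sum_\nu f^{\lambda/\nu}/(n-1)!$, summed over the $\nu$ with $|\nu/\mu|=1$. This equals $f^{\lm}/(n-1)!$. The claim follows because $(1-q^n)/(1-q)\to n$.

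Finally, substitute \eqref{eq:hook} in Theorem~\ref{thm:rpp}, divide by $(1-q)^{|\mu|}$, and let $q\to1$ to obtain \eqref{eq:oof}.
\end{proof}

\section{Final remarks}\label{sec:final}

\subsection{Related arguments}
Proving a skew hook formula by checking a Pieri-type recurrence is an established strategy. It appears in Molev and Sagan \cite{MS}, in Naruse and Okada \cite{NO} for reverse plane partitions, and in the elementary proofs of Naruse's formula by Konvalinka \cite{K}, Grinberg et al.\ \cite{GKMK}, and Panova and Petrov \cite{PP}. The last paper also derives a multivariate version of \eqref{eq:oof} from contour integrals. What appears to be new here is the way the recurrence \eqref{eq:recA} is obtained: it is the law of total probability combined with the termwise identity of Lemma~\ref{lem:telescope}.

Parts (ii) and (iii) of Lemma~\ref{lem:extreme} are probabilistic counterparts of the two decompositions of set-valued tableaux in \cite[\S8.3]{MZ}. They are closely related to the shellings of tableau complexes by Knutson, Miller, and Yong \cite{KMY}. The column operations in Section~\ref{sec:det} follow the classical derivation of the branching rule for Schur polynomials from a determinant.

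\subsection{The zeros of a random reverse plane partition}
By \eqref{eq:Z}, $\PP(Z=\nu)=q^{|\lambda/\nu|}\rpp_{\lambda/\nu}(q)/\rpp_\lambda(q)$. So $Z$ has the same law as the set of zeros of a reverse plane partition $\pi$ of shape $\lambda$ chosen with probability proportional to $q^{|\pi|}$. The growth of the smallest open tableau, one horizontal strip at a time, is an inhomogeneous version of the exclusion process with geometric jumps and blocking. Links between such processes and Grothendieck polynomials are known; see Iwao, Motegi, and Scrimshaw \cite{IMS}.

\subsection{Proportionality for thick zigzags}
Morales and Zhu noticed that $f^{\delta_{n+2k}/\delta_n}$ and $\OOT(\delta_{n+2k}/\delta_n)$ differ by an explicit product, and asked for an explanation \cite[\S9.4]{MZ}. Lemma~\ref{lem:basis} offers one. Aitken's formula \cite[Cor.~7.16.3]{EC2} states that $f^{\lm}/|\lm|!=\det[1/(\lambda_i-\mu_j-i+j)!]_{i,j=1}^d$, where $1/a!=0$ for $a<0$. For a thick zigzag this is the left side of Lemma~\ref{lem:basis} with
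\[
P_m=\sum_{i\ge1}\frac{t^{i-1}}{(m+1-2i)!},\qquad\sum_{m\ge1}P_mx^m=\frac{xe^x}{1-tx^2}.
\]
The even part of this series is $\tanh x$ times its odd part, so $b(m,s)=2^{2(m-s)+1}\hat G_{2(m-s+1)}$. Hence, with $N=k(2n+2k-1)$ the number of cells,
\[
f^{\delta_{n+2k}/\delta_n}=2^N\,N!\,\det\left[\hat G_{2(n+i+j-1)}\right]_{i,j=1}^k.
\]
The two counts share a determinant because one is governed by $\tanh(x/2)$ and the other by $\tanh x$.

\subsection{Other results of Morales and Zhu}
We have not revisited the reformulations of \eqref{eq:oof} by excited diagrams and Knutson--Tao puzzles, the general Lascoux--Pragacz identity, or the asymptotic bounds in \cite{MZ}. None of them is needed for the theorems above.

\begin{thebibliography}{GKMK}

\bibitem[CS]{CS} X.~Chen and R.~P.~Stanley, A formula for the specialization of skew Schur functions, \emph{Ann. Comb.} 20 (2016).

\bibitem[C]{C} J.~Cigler, $q$-Fibonacci polynomials and $q$-Genocchi numbers, preprint (2009).

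\bibitem[FRT]{FRT} J.~S.~Frame, G.~de~B.~Robinson, and R.~M.~Thrall, The hook graphs of the symmetric group, \emph{Canad. J. Math.} 6 (1954).

\bibitem[GKMK]{GKMK} D.~Grinberg, N.~Korniichuk, K.~Molokanov, and S.~Khomych, The Pak--Postnikov and Naruse skew hook length formulas: a new proof, arXiv:2310.18275.

\bibitem[IMS]{IMS} S.~Iwao, K.~Motegi, and T.~Scrimshaw, Free fermionic probability theory and K-theoretic Schubert calculus, arXiv:2311.01116.

\bibitem[KMY]{KMY} A.~Knutson, E.~Miller, and A.~Yong, Tableau complexes, \emph{Israel J. Math.} 163 (2008); arXiv:math/0510487.

\bibitem[K]{K} M.~Konvalinka, A bijective proof of the hook-length formula for skew shapes, arXiv:1703.08414.

\bibitem[MS]{MS} A.~I.~Molev and B.~E.~Sagan, A Littlewood--Richardson rule for factorial Schur functions, \emph{Trans. Amer. Math. Soc.} 351 (1999).

\bibitem[MZ]{MZ} A.~H.~Morales and D.~G.~Zhu, On the Okounkov--Olshanski formula for standard tableaux of skew shapes, \emph{Combinatorial Theory} 2(1) (2022); arXiv:2007.05006.

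\bibitem[NO]{NO} H.~Naruse and S.~Okada, Skew hook formula for $d$-complete posets via equivariant $K$-theory, \emph{Algebr. Comb.} 2 (2019).

\bibitem[OO]{OO} A.~Okounkov and G.~Olshanski, Shifted Schur functions, \emph{St. Petersburg Math. J.} 9 (1998).

\bibitem[PP]{PP} G.~Panova and L.~Petrov, Hook-length formulas for skew shapes via contour integrals and vertex models, arXiv:2409.17842.

\bibitem[S1]{S71} R.~P.~Stanley, Theory and application of plane partitions, \emph{Stud. Appl. Math.} 50 (1971).

\bibitem[S2]{EC2} R.~P.~Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge University Press, 1999.

\end{thebibliography}
\end{document}
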